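\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tc}{\theta^{\circ}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Proof of Simpson's Conjecture on Abelian Squares in Circular Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Simpson's 2018 conjecture that the least number of distinct abelian
squares in a circular binary word of length $n$ is $\fl{(n-1)/2}$, and we find
all words attaining this minimum. More precisely, a circular word with $A$
letters $a$ and $B$ letters $b$ contains at least $\fl{A/2}+\fl{B/2}$ distinct
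abelian squares. The squares are located at the minima of triangular sums of the
gaps between equal letters, and this also controls their lengths. As a
consequence, the conjugates of any binary word of length $n$ contain on average
at least $n/4-(\sqrt n+1)/2$ distinct abelian squares. Thus the bound
conjectured by Fici and Saarela for linear words holds asymptotically on average
in every conjugacy class.
\end{abstract}

\section{Simpson's conjecture and its history}\label{sec:intro}

All words are over the alphabet $\{a,b\}$, and $|u|_e$ denotes the number of
occurrences of the letter $e$ in $u$. An \emph{abelian square} is a nonempty
word $uv$ with $|u|_a=|v|_a$ and $|u|_b=|v|_b$. We call $u$ and $v$ its
\emph{halves}. The \emph{conjugates} of a word $w$ of length $n\ge1$ are its
cyclic rotations $w_0,\ldots,w_{n-1}$, listed with multiplicity. A factor of the
\emph{circular word} $[w]$ is a factor of some conjugate of $w$. Equivalently, it
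is a factor of length at most $n$ of the periodic word $\cdots www\cdots$. Define
\begin{align*}
 \theta(w)&=\text{the number of distinct abelian squares that are factors of }w,\\
 \tc(w)&=\text{the number of distinct abelian squares that are factors of }[w].
\end{align*}
In his survey \cite{Simpson}, Simpson conjectured the minimum of $\tc$.

\begin{conjecture}[Simpson]\label{conj:S}
The minimum of $\tc(w)$ over all binary words $w$ of length $n$ is $(n-1)/2$ if
$n$ is odd and $(n-2)/2$ if $n$ is even.
\end{conjecture}

Entringer, Jackson and Schatz \cite{EJS} showed that every infinite binary word
contains arbitrarily long abelian squares. The closest earlier result on the
number of such squares is due to Fraenkel, Simpson and Paterson \cite{FSP}. Call
two abelian squares \emph{equivalent} if they have the same numbers of $a$'s and
of $b$'s. It is proved in \cite{FSP} that a circular binary word with only $k$
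inequivalent abelian squares has length at most $4k+2$, and that $(ab)^{2k+1}$
attains this length. This gives $\tc(w)\ge(n-2)/4$, which is half of the
conjectured bound. The example $(ab)^{2k+1}$ shows that the missing factor of $2$
can only be gained by telling equivalent squares apart.

For linear words, Fici and Saarela \cite{FS} conjectured that
\begin{equation}\label{eq:FS}
 \theta(w)\ge\fl{n/4}
\end{equation}
for every binary word $w$ of length $n$; see also the survey \cite{FP}. Fazekas,
Mammoliti, Merca\c{s} and Simpson \cite{FMMS} recently treated the words in which
one of the letters occurs at most three times. We do not prove \eqref{eq:FS} for
individual words. We prove that it holds on average over every conjugacy class,
up to an error of order $\sqrt n$ (Theorem~\ref{thm:average}).

Our starting point is a discrete version of the classical fact that a continuous
periodic function has a horizontal chord of every length, which one sees by
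minimizing a sliding integral. We slide a window containing a fixed number of
$a$'s, instead of a window of fixed length, and we place the centre of the square
immediately after an $a$. Exchanging the letters gives a second family of
squares, whose centres come immediately after a $b$. The two families are
therefore disjoint.

Section~\ref{sec:gaps} defines the triangular sums and computes their
differences. Section~\ref{sec:levels} constructs the squares and proves the lower
bound for $\tc$. Section~\ref{sec:lengths} bounds the total length of these
squares and obtains the result for linear words. Section~\ref{sec:equality}
determines when the lower bound is attained, and Section~\ref{sec:deduction}
deduces the conjecture together with the list of extremal words.

\section{Gap sequences and their triangular sums}\label{sec:gaps}

Fix a word $w$ and put $A=|w|_a$, $B=|w|_b$ and $n=A+B$. Suppose that $A\ge1$.
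Number the $a$'s of $\cdots www\cdots$ consecutively by the integers, and let
$d_i\ge0$ be the number of $b$'s between the $i$th and the $(i+1)$st $a$. The
sequence $(d_i)$ has period $A$, and any $A$ consecutive terms have sum $B$.

For integers $c$ and $x\ge0$, define
\[
 L_x(c)=\sum_{j=1}^{x}d_{c-j},\qquad
 R_x(c)=\sum_{j=0}^{x-1}d_{c+j},\qquad
 \Phi_x(c)=\sum_{|j|<x}(x-|j|)\,d_{c+j}.
\]
Thus $L_x(c)$ and $R_x(c)$ count the $b$'s in the $x$ gaps to the left and to the
right of the $c$th $a$. All three sums vanish when $x=0$. For $x\ge1$ we have
\begin{equation}\label{eq:shift}
 L_x(c+1)=d_c+L_{x-1}(c),\qquad R_x(c)=d_c+R_{x-1}(c+1).
\end{equation}
Since $\Phi_x$ is periodic, we may define
\[
 m_x=\min_c\Phi_x(c).
\]

\begin{lemma}[Differences of the triangular sums]\label{lem:diff}
For every integer $c$,
\begin{align}
 \Phi_x(c)-\Phi_x(c-1)&=R_x(c)-L_x(c)&&(x\ge0),\label{eq:dc}\\
 \Phi_x(c)-\Phi_{x-1}(c)&=L_{x-1}(c)+R_x(c)&&(x\ge1).\label{eq:dx}
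\end{align}
Moreover,
\begin{equation}\label{eq:mean}
 m_x\le x^2B/A\qquad(x\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $d_{c+j}$ on the left side of \eqref{eq:dc} is
\[
 \max(x-|j|,0)-\max(x-|j+1|,0).
\]
This equals $1$ for $0\le j\le x-1$, equals $-1$ for $-x\le j\le-1$, and vanishes
otherwise. On the left side of \eqref{eq:dx} the coefficient of $d_{c+j}$ is $1$
for $|j|<x$ and $0$ otherwise. These observations give the two identities.
Finally, $\sum_{|j|<x}(x-|j|)=x^2$, so $\sum_{c=1}^A\Phi_x(c)=x^2B$. This proves
\eqref{eq:mean}.
\end{proof}

\section{An abelian square at every level}\label{sec:levels}

\begin{definition}
Let $uv$ be an abelian square with halves $u,v$, and let $e\in\{a,b\}$. The
square has \emph{type} $e$ if $u$ ends with $e$, and \emph{cotype} $e$ if $v$
begins with $e$. Its \emph{$e$-level} is $|u|_e=|v|_e$.
\end{definition}

The type, cotype and levels depend only on the word $uv$, and not on where it
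occurs.

\begin{theorem}[The square at a minimum]\label{thm:square}
Let $1\le x\le A/2$, choose $c$ with $\Phi_x(c)=m_x$, and put
\begin{equation}\label{eq:h}
 h_x=\max\{L_{x-1}(c),\,R_x(c)\}.
\end{equation}
Then $[w]$ has a factor which is an abelian square of type $a$, with $a$-level
$x$ and $b$-level $h_x$.
\end{theorem}

\begin{proof}
Since $c$ is a minimum of $\Phi_x$, identity \eqref{eq:dc} at $c$ and at $c+1$
gives
\begin{equation}\label{eq:min}
 R_x(c)\le L_x(c),\qquad L_x(c+1)\le R_x(c+1).
\end{equation}
By \eqref{eq:shift}, the second inequality implies
\begin{equation}\label{eq:chain}
 L_{x-1}(c)\le L_x(c+1)\le R_x(c+1)\le R_{x+1}(c).
\end{equation}
Clearly $L_{x-1}(c)\le L_x(c)$ and $R_x(c)\le R_{x+1}(c)$. Together with
\eqref{eq:min} and \eqref{eq:chain}, this shows that
\begin{equation}\label{eq:range}
 L_{x-1}(c)\le h_x\le L_x(c),\qquad R_x(c)\le h_x\le R_{x+1}(c).
\end{equation}

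Consider the factors of $\cdots www\cdots$ that end with the $c$th $a$ and contain
exactly $x$ letters $a$. Such a factor contains the gaps of lengths
$d_{c-x+1},\ldots,d_{c-1}$ completely, and it may begin with any number of $b$'s
from $0$ to $d_{c-x}$. Its number of $b$'s can therefore be any integer from
$L_{x-1}(c)$ to $L_x(c)$. In the same way, a factor that begins immediately after
the $c$th $a$ and contains exactly $x$ letters $a$ can have any number of $b$'s
from $R_x(c)$ to $R_{x+1}(c)$. By \eqref{eq:range}, we can choose a factor $u$ of
the first kind and a factor $v$ of the second kind with $|u|_b=|v|_b=h_x$. Then
$uv$ is an abelian square of type $a$ with the required levels.

It remains to check that $|uv|\le n$. Since $2x\le A$, we have
$L_x(i)+R_x(i)\le B$ for every $i$. Hence \eqref{eq:min} and \eqref{eq:chain} give
\[
 2R_x(c)\le L_x(c)+R_x(c)\le B,\qquad
 2L_{x-1}(c)\le L_x(c+1)+R_x(c+1)\le B.
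\]
Thus $2h_x\le B$, and $|uv|=2x+2h_x\le A+B=n$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
For every binary word $w$ with $A$ letters $a$ and $B$ letters $b$,
\begin{equation}\label{eq:lower}
 \boxed{\ \tc(w)\ge\fl{A/2}+\fl{B/2}.\ }
\end{equation}
If equality holds, then for each letter $e$, two distinct abelian squares in
$[w]$ with the same $e$-level cannot both have type $e$, and cannot both have
cotype $e$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:square} supplies one square of type $a$ for each $a$-level
$1,\ldots,\fl{A/2}$. With the letters exchanged, it supplies one square of type
$b$ for each $b$-level $1,\ldots,\fl{B/2}$. Any two of these squares differ in
their type or in the corresponding level, so they are distinct words. This proves
\eqref{eq:lower}.

If equality holds, these are all of the abelian squares in $[w]$, which gives the
assertion about types. Reversing $w$ preserves $A$, $B$ and $\tc(w)$. Reversing a
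square preserves its levels and exchanges its type and cotype. The assertion
about cotypes therefore follows by considering the reversal of $w$.
\end{proof}

\begin{remark}
Squares with different $a$-levels, or with different $b$-levels, are
inequivalent. So $[w]$ has at least $\max\{\fl{A/2},\fl{B/2}\}$ inequivalent
abelian squares, which recovers the bound $4k+2$ of \cite{FSP}.
\end{remark}

\section{The lengths of the squares and the Fici--Saarela bound}\label{sec:lengths}

A short factor of $[w]$ belongs to many conjugates of $w$, so we now estimate the
numbers $h_x$. Assume that $A\ge2$ and put $X=\fl{A/2}$. For each $x$ with
$1\le x\le X$, fix a minimum $c$ of $\Phi_x$ and define $h_x$ by \eqref{eq:h}. The
next lemma shows that $2h_x$ is bounded by the increment of $m_x$, apart from a
term involving two gaps.

\begin{lemma}[Increments of the minimum]\label{lem:incr}
For each $x$ with $1\le x\le X$ there is an integer $p_x$ such that
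\begin{equation}\label{eq:incr}
 2h_x\le m_x-m_{x-1}+\min\{d_{p_x},\,d_{p_x+2x-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_x$. For every integer $c'$ we have
\begin{equation}\label{eq:compare}
 m_x-m_{x-1}\ge\Phi_x(c)-\Phi_{x-1}(c').
\end{equation}

Suppose first that $h=R_x(c)$. Taking $c'=c$ and using \eqref{eq:dx} and
\eqref{eq:range} gives
\[
 m_x-m_{x-1}\ge L_{x-1}(c)+R_x(c)=L_x(c)-d_{c-x}+h\ge2h-d_{c-x}.
\]
Taking $c'=c-1$ and using \eqref{eq:dx} and \eqref{eq:dc} gives
\begin{align*}
 m_x-m_{x-1}&\ge\bigl(L_{x-1}(c)+R_x(c)\bigr)+\bigl(R_{x-1}(c)-L_{x-1}(c)\bigr)\\
 &=2h-d_{c+x-1}.
\end{align*}
Thus \eqref{eq:incr} holds with $p_x=c-x$.

Otherwise $h=L_{x-1}(c)>R_x(c)$, and in particular $x\ge2$. Taking $c'=c$ and
using \eqref{eq:range} now gives
\[
 m_x-m_{x-1}\ge h+R_{x+1}(c)-d_{c+x}\ge2h-d_{c+x}.
\]
Taking $c'=c+1$ and using \eqref{eq:dx}, \eqref{eq:dc} and \eqref{eq:shift} gives
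\begin{align*}
 m_x-m_{x-1}&\ge L_{x-1}(c)+R_x(c)-R_{x-1}(c+1)+L_{x-1}(c+1)\\
 &=h+2d_c+L_{x-2}(c)\\
 &\ge2h-d_{c-x+1}.
\end{align*}
Thus \eqref{eq:incr} holds with $p_x=c-x+1$.
\end{proof}

\begin{theorem}[Total length]\label{thm:total}
With the notation above,
\begin{equation}\label{eq:total}
 \sum_{x=1}^{X}2h_x\le\frac{X^2B}{A}+B\sqrt X.
\end{equation}
\end{theorem}

\begin{proof}
Sum \eqref{eq:incr} over $x$. The increments of $m_x$ telescope to $m_X-m_0=m_X$,
which is at most $X^2B/A$ by \eqref{eq:mean}.

To estimate the remaining terms, let $r_t$ be the number of residues $i$ modulo
$A$ with $d_i\ge t$. Then $\sum_{t\ge1}r_t=B$. The differences $2x-1$ with
$1\le x\le X$ are distinct modulo $A$, so the ordered pairs of residues
$(p_x,\,p_x+2x-1)$ are distinct. Consequently the number of $x$ for which
$\min\{d_{p_x},d_{p_x+2x-1}\}\ge t$ is at most
\[
 \min\{X,\,r_t^2\}\le r_t\sqrt X.
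\]
Summing over $t\ge1$ yields
\[
 \sum_{x=1}^{X}\min\{d_{p_x},\,d_{p_x+2x-1}\}\le B\sqrt X,
\]
and \eqref{eq:total} follows.
\end{proof}

\begin{theorem}[The Fici--Saarela bound on average]\label{thm:average}
For every binary word $w$ of length $n\ge1$,
\[
 \frac1n\sum_{s=0}^{n-1}\theta(w_s)\ \ge\ \frac n4-\frac{\sqrt n+1}{2}.
\]
\end{theorem}

\begin{proof}
Let $\theta_e(w_s)$ be the number of distinct abelian squares of type $e$ in
$w_s$, so that $\theta=\theta_a+\theta_b$. A factor of $[w]$ of length $\ell$
occurs in at least $n-\ell+1$ of the $n$ conjugates. If $A\ge2$, then the $X$
distinct squares of Theorem~\ref{thm:square} and the estimate \eqref{eq:total}
give
\begin{align*}
 \sum_{s=0}^{n-1}\theta_a(w_s)
 &\ge\sum_{x=1}^{X}(n+1-2x-2h_x)\\
 &\ge nX-X^2-\frac{X^2B}{A}-B\sqrt X\\
 &=n\,\frac{X(A-X)}{A}-B\sqrt X.
\end{align*}
Since $X(A-X)\ge(A^2-1)/4$ and $X\le A/2$, we obtain
\begin{equation}\label{eq:avga}
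 \frac1n\sum_{s=0}^{n-1}\theta_a(w_s)\ge\frac{A-1}{4}-\frac Bn\sqrt{\frac A2}.
\end{equation}
This also holds when $A\le1$, because the right side is then at most $0$. Add
\eqref{eq:avga} to the corresponding inequality for $\theta_b$. The main terms sum
to $n/4-1/2$, and the error terms sum to
\[
 \frac{\sqrt{AB}\,(\sqrt A+\sqrt B)}{n\sqrt2}
 \le\frac{(n/2)\sqrt{2n}}{n\sqrt2}=\frac{\sqrt n}{2}.\qedhere
\]
\end{proof}

\section{The case of equality}\label{sec:equality}

If both letters occur in $w$, a \emph{run} of $[w]$ is a maximal block of equal
letters, read cyclically.

\begin{theorem}[Equality in the lower bound]\label{thm:equality}
Equality holds in \eqref{eq:lower} if and only if, up to conjugacy and exchange
of the letters, $w$ is one of
\[
 a^n,\qquad a^{n-1}b,\qquad a^Ab^B\ \ (A\text{ and }B\text{ odd}),\qquad (ab)^k.
\]
\end{theorem}

\begin{proof}
We first check the listed words. The word $a^n$ has $\fl{n/2}$ abelian squares.
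An abelian square contains each letter an even number of times, so the abelian
squares in $[a^{n-1}b]$ are the $\fl{(n-1)/2}$ even powers of $a$.

Next let $A$ and $B$ be odd. A factor of $[a^Ab^B]$ containing both letters has
one of the forms
\[
 a^ib^j,\qquad b^ia^j,\qquad a^ib^Ba^j,\qquad b^ia^Ab^j\qquad(i,j\ge1).
\]
In the first two forms the initial letter occurs more often in the first half
than in the second. In the last two forms some letter occurs an odd number of
times. So only the $\fl{A/2}+\fl{B/2}$ even powers of single letters are abelian
squares.

Finally, $[(ab)^k]$ has two factors of length $2m$ for each $m$ with
$1\le m\le k$, and they are abelian squares exactly when $m$ is even. Hence
$\tc((ab)^k)=2\fl{k/2}$.

Conversely, suppose that equality holds in \eqref{eq:lower}. If $A\le1$ or
$B\le1$, then $w$ is on the list, so assume $A,B\ge2$. We use the last assertion
of Theorem~\ref{thm:lower} three times.

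\smallskip
\noindent\emph{Every run has odd length.} Suppose that $a^k$ is a run with $k$
even. Since $k+2\le A+B$, the word $ba^kb$ is a factor of $[w]$. Then $a^k$ and
$ba^kb$ are distinct abelian squares of type $a$ and $a$-level $k/2$, which is
impossible. The same argument applies to runs of $b$'s.

If there is just one run of each letter, $w$ is now on the list. Assume from here
on that there are at least two runs of each letter.

\smallskip
\noindent\emph{All runs of the same letter have the same length.} Let $a^k$ be a
run, preceded by the run $b^l$ and followed by the run $b^{l'}$. These two runs
of $b$'s are different, and there is another run of $a$'s, so $k+l+l'+1\le n$. If
$l\le l'$, then $[w]$ contains
\begin{equation}\label{eq:left}
 \bigl(a\,b^{l}a^{(k-1)/2}\bigr)\bigl(a^{(k+1)/2}b^{l}\bigr),
\end{equation}
which is an abelian square of cotype $a$. If $l'\le l$, then $[w]$ contains
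\begin{equation}\label{eq:right}
 \bigl(b^{l'}a^{(k+1)/2}\bigr)\bigl(a^{(k-1)/2}b^{l'}a\bigr),
\end{equation}
which is an abelian square of type $a$. In both cases the $a$-level is $(k+1)/2$.
If some run of $a$'s were longer than $k$, then $a^{k+1}$ would be another abelian
square with this $a$-level, and it has both type $a$ and cotype $a$. This is
impossible. Hence every run of $a$'s is a longest one, and the same is true for
the runs of $b$'s.

\smallskip
\noindent\emph{Every run has length one.} We now have $l=l'$, so both
\eqref{eq:left} and \eqref{eq:right} occur in $[w]$. They are distinct, since they
begin with different letters. If $k\ge3$, both have type $a$ and $a$-level
$(k+1)/2$, which is impossible. Thus $k=1$, and by symmetry the runs of $b$'s also
have length one. Therefore $w$ is conjugate to a power of $ab$.
\end{proof}

\section{Deduction of the conjecture}\label{sec:deduction}

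\begin{theorem}[Simpson's conjecture]\label{thm:main}
Every binary word $w$ of length $n\ge1$ satisfies
\[
 \tc(w)\ge\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor .
\]
Up to conjugacy and exchange of the letters, equality holds exactly for the
following words:
\begin{enumerate}
\item[(a)] $a^n$ and $a^{n-1}b$, if $n$ is odd;
\item[(b)] $a^kb^{n-k}$ with $k$ odd, if $n$ is even;
\item[(c)] in addition $(ab)^{n/2}$, if $n\equiv2\pmod4$.
\end{enumerate}
In particular, Conjecture~\ref{conj:S} holds.
\end{theorem}

\begin{proof}
If $n$ is odd, exactly one of $A$ and $B$ is odd, and the right side of
\eqref{eq:lower} is $(n-1)/2$. The words of odd length in
Theorem~\ref{thm:equality} are those in (a).

If $n$ is even, the right side of \eqref{eq:lower} is $(n-2)/2$ when $A$ and $B$
are odd, and it is $n/2$ when they are even. Thus $\tc(w)\ge(n-2)/2$, with
equality precisely when $A$ and $B$ are odd and equality holds in
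\eqref{eq:lower}. By Theorem~\ref{thm:equality}, these are the words in (b) and
(c). The list is nonempty for every $n$, so the bound is the minimum.
\end{proof}

\end{document}
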